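\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\setenumerate{label={\normalfont\bfseries(\alph*)}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ww}{\mathsf{w}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Solvable Bends for Metaplectic Ice]{Solvable Bends for Metaplectic Ice\\ and Whittaker Functions on Non-Split Groups}
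\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gray showed that metaplectic ice of odd degree $n$, with one choice of weights at its U-turn bends, is solvable, and he deduced two functional equations for its partition function. We determine all solvable bends, for every $n$, among bends whose weights are rational in the spectral parameter and regular at zero. The reflection equation, the commutativity of the double-row transfer matrices, and Gray's first functional equation are shown to be equivalent. We list the solutions, and for each of them we evaluate the partition function in closed form.

We then show that these partition functions are spherical Whittaker functions on tame covers of all classical $p$-adic groups with hyperoctahedral Weyl group, for $p$ odd. The group need not be split, unramified, or quasi-split. The case of odd-degree covers of the split group $\SO(2r+1)$ is Gray's conjecture.
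\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Yang--Baxter equation is the usual source of exact results for planar lattice models~\cite{Baxter}. When the lattice has a reflecting side, the weights on that side have to satisfy a further condition, the reflection equation~\cite{Sklyanin}. Kuperberg~\cite{Kuperberg} used such U-turn boundaries to count symmetry classes of alternating-sign matrices. This paper is about the U-turn boundaries of metaplectic ice.

We first recall how such models entered the theory of Whittaker functions. Tokuyama's formula~\cite{Tokuyama} expresses the spherical Whittaker function of $\GL(r)$ as the partition function of a six-vertex model, which is solvable~\cite{BBF}. Brubaker, Buciumas, and Bump~\cite{BBB} proved the analogue for $n$-fold covers of $\GL(r)$. Models with U-turns were found for $\SO(2r+1)$ by Hamel and King~\cite{HK} and Ivanov~\cite{Ivanov}. For the double cover of $\Sp(2r)$ see \cite{BBCG,MSW,Zhong}.

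Gray~\cite{Gray} constructed a U-turn model for every odd $n$. Its states match the coefficients of the Eisenstein series computed by Friedberg and Zhang~\cite{FZ}. He proved Yang--Baxter equations for it (see also~\cite{BBBGray}), checked that his bends are compatible with them, and derived two functional equations for the partition function $Z$. He conjectured that $Z$ is a spherical Whittaker function on the $n$-fold cover of $\SO(2r+1)$, and he asked about even $n$. His work suggests three questions.
\begin{enumerate}[label=\textbf{\arabic*.}]
\item Which bends are solvable, and are these the only bends for which the functional equations hold?
\item What is the value of $Z$ for a solvable bend?
\item Which groups have Whittaker functions of this form?
\end{enumerate}

We answer these questions for every $n$, for bend weights that are rational and regular at zero. Theorem~\ref{T:main} says that Gray's first functional equation, for two pairs of rows, holds exactly when the bend satisfies the reflection equation, and exactly when the double-row transfer matrices commute. Theorem~\ref{T:list} lists these bends, and Theorem~\ref{T:eval} evaluates $Z$ for each of them. Gray's bend is one member of a family with two free eigenvalue parameters. Theorem~\ref{T:whit} shows that this family gives the Whittaker functions on covers of symplectic, orthogonal, unitary, and quaternionic unitary groups with any anisotropic kernel. Only the split even orthogonal groups, whose Weyl group is of type D, are left out.

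Several of our tools are due to others. The passage from constant to spectral solutions of the reflection equation (Lemma~\ref{L:baxter}) is due to Isaev and Ogievetsky~\cite{IO}; see also~\cite{KM}. In the absence of Gauss sums, constant solutions were classified by Mudrov~\cite{Mudrov} and in the graded case in~\cite{AMS}, and invertible spectral solutions for $\mathfrak{sl}_N$ were classified by Regelskis and Vlaar~\cite{RV}. Theorem~\ref{T:list} is Mudrov's classification with Gauss sums inserted. Solvable bends for a bosonic model are studied in~\cite{BGS}. We use colors in place of charges, as in~\cite{BBBG2}. Our treatment of a single row is a finite form of the theorem of Brubaker, Buciumas, Bump, and Gustafsson~\cite{BBBG1}, which identifies row transfer matrices with operators on the Fock space of~\cite{KMS}.

On the $p$-adic side, McNamara~\cite{McNamara} proved a formula of Chinta--Gunnells type~\cite{CG} for covers of unramified groups. We need more groups, and we reach them by the Demazure recursion of \cite{BBL,CGP,PP}. Frechette, Friedberg, and Gustafsson~\cite{FFG} recently carried out that recursion for linear unramified groups and announced lattice models for them. Buciumas~\cite{Buciumas} has identified the intertwining operators for odd-degree covers of $\Sp(2r)$ with $R$- and $K$-matrices, and the spherical Gelfand--Graev module with a Fock space of type C.

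The paper is arranged as follows. Section~\ref{S:Z} defines the model. Section~\ref{S:RE} states the classification and proves the part concerning the reflection equation. Section~\ref{S:eval} evaluates $Z$ by proving a Pieri rule and taking a residue. Section~\ref{S:FE} gives the functional equations and finishes the classification. Sections~\ref{S:prelim} and~\ref{S:whit} treat Whittaker functions, and Section~\ref{S:questions} lists what remains open. Two computations are placed in the appendices.

\section{The Partition Function $Z$}\label{S:Z}

Fix an integer $n\ge1$ and a complex number $v\ne0,1$. Fix an $n$-periodic function $g$ on $\ZZ$ with $g(0)=-v$ and $g(a)g(-a)=v$ for $n\nmid a$. We write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise.

The columns are numbered $\theta,\theta+1,\theta+2,\dots$ from right to left, where $\theta\in\{\frac12,1\}$. The set of \textbf{colors} is $\cC=\{\theta,\theta+1,\dots,\theta+n-1\}$. For $l\in\cC$, the column $l+mn$ has color $l$ and lies in \textbf{layer} $m$. A \textbf{configuration} $\mu=(\mu_1>\dots>\mu_r)$ is a set of columns, each occupied by one particle.

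We describe a pair of rows joined by a bend as a \textbf{tour} of a \textbf{carrier} that holds at most one particle. The carrier starts empty at the far left and moves right along the $\Delta$ row. It goes around the bend and then moves left along the $\Gamma$ row. When it picks up a particle, it takes the color of that column. The columns of its color are its \textbf{stops}. The Boltzmann weights, with spectral parameter $y$, are given in Table~\ref{tab:weights}.

\begin{table}[ht]
\caption{Boltzmann weights at column $j$. Congruences are modulo $n$.}\label{tab:weights}
\begin{tabular}{llll}
\toprule
Carrier & Column & Action & Weight\\
\midrule
empty & vacant or occupied & passes & $1$\\
empty & occupied & picks up & $y$\\
color $l\equiv j$ & vacant & drops & $1-v$\\
color $l\equiv j$ & vacant & passes & $y$\\
color $l\equiv j$ & occupied & passes & $-vy$\\
color $l\not\equiv j$ & vacant & passes & $1$\\
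color $l\not\equiv j$ & occupied & passes & $g(l-j)$ in $\Delta$, \ $g(j-l)$ in $\Gamma$\\
\bottomrule
\end{tabular}
\end{table}

An empty carrier goes around the bend with weight $1$. A loaded carrier stays loaded, and its color changes from $l$ to $l'$ with weight $\kappa_{l'l}(y)$. By a \textbf{bend} we mean any $n\times n$ matrix $\kappa(y)$ of rational functions that are regular at $y=0$.

Let $V$ have basis $u_l$ ($l\in\cC$), and let $\kappa u_l=\sum_{l'}\kappa_{l'l}u_{l'}$. Put $u_{l+mn}=x^{-m}u_l$ for $m\in\ZZ$. We work in $\CC(x_1,\dots,x_r)\otimes V^{\otimes r}$, where $x$ in the $i$th tensor factor means $x_i$, and we write $u_\mu=u_{\mu_1}\otimes\dots\otimes u_{\mu_r}$. The substitution
\begin{equation}\label{E:z}
x_i=z_i^n,\qquad u_\mu=\bz^{-\mu}
\end{equation}
identifies these vectors with scalar functions of $\bz=(z_1,\dots,z_r)$.

The \textbf{transfer matrix} $A(y)$ has as its entry $A_{\nu\mu}(y)$ the total weight of the tours that change $\mu$ into $\nu$ and end with an empty carrier. For fixed $\mu$, a given power of $y$ occurs in only finitely many $A_{\nu\mu}(y)$. So products of transfer matrices make sense as power series.

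In the partition function, each of $r$ successive carriers takes one particle away. Follow a tour until the carrier leaves column $\mu_1$ in the $\Gamma$ row. Let $B_{k,\nu;\mu}(y)$ be the total weight of the tours in which it is then loaded, has next stop $k$, and has left $\nu$ behind. Set $Z_\varnothing=1$ and
\begin{equation}\label{E:Z}
Z_\mu(x_1,\dots,x_r)=\sum_{k,\nu}B_{k,\nu;\mu}(x_1)\;u_k\otimes Z_\nu(x_2,\dots,x_r).
\end{equation}
Since $xu_{k+n}=u_k$, following the carriers through more vacant columns does not change $Z_\mu$. For $r=1$ we write $\Psi_x(u_k)=Z_{(k)}(x)$ and extend $\Psi_x$ linearly over $\CC$. In the $\Delta$ row, a single particle is ignored, or moved $i$ layers, or carried to the bend. Hence
\begin{equation}\label{E:one}
\Psi_x(u_{l+mn})=\Bigl(x^{-m}+(1-v)\sum_{i=1}^m x^{2i-m}+x^{m+1}\kappa(x)\Bigr)u_l .
\end{equation}

\begin{remark}
Gray's model has $\theta=1$, $n$ odd, $\mu=\lambda+(r,\dots,1)$, and
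\begin{equation}\label{E:gray}
\kappa u_l=g(2l)\,u_{n-l}\quad(l<n),\qquad \kappa u_n=-vy\,u_n .
\end{equation}
A loaded carrier is his spin $-$ in a $\Delta$ row and his spin $+$ in a $\Gamma$ row. Its charge at column $j$ is $l-j$ and $j-l$, respectively. His powers of $z_i$ record the distance traveled by a loaded carrier, and we have collected them at the stops. Under~\eqref{E:z}, $Z_\mu$ is his partition function. Its component along $u_{l_1}\otimes\dots\otimes u_{l_r}$ is his $Z_\lambda(\bz;\mathbf c)$, with $c_i\equiv\mu_1+1-l_i$.
\end{remark}

\section{The Reflection Equation}\label{S:RE}

Define operators on $V\otimes V$ by
\begin{gather*}
T(u_j\otimes u_k)=g(j-k)\,u_k\otimes u_j-(1-v)[j\le k]\,u_j\otimes u_k\qquad(j,k\in\cC),\\
\Tb=T+1-v,\qquad R(t)=T-t\Tb .
\end{gather*}
Then $T\Tb=v$, and so $R(t)R(t^{-1})=(1-vt)(1-v/t)$. The matrix $R(t)$ is the $R$-matrix of Jimbo~\cite{Jimbo}, twisted by $g$ as in~\cite{BBB}. It satisfies the Yang--Baxter equation
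\begin{equation}\label{E:YBE}
R_{12}(t)R_{23}(tt')R_{12}(t')=R_{23}(t')R_{12}(tt')R_{23}(t).
\end{equation}

To include the empty carrier, adjoin a vector $u_\infty$ to $V$. For $u\in V$ put
\begin{gather*}
T(u_\infty\otimes u_\infty)=v\,u_\infty\otimes u_\infty,\qquad T(u_\infty\otimes u)=v\,u\otimes u_\infty,\\
T(u\otimes u_\infty)=u_\infty\otimes u-(1-v)\,u\otimes u_\infty .
\end{gather*}
The relation $T\Tb=v$ persists, and $R(t)$ becomes the $\Delta\Delta$ matrix of \cite{Gray,BBBGray} in our gauge. Extend $\kappa(y)$ by $\kappa(y)u_\infty=-vy\,u_\infty$. The \textbf{reflection equation} is
\begin{equation}\label{E:RE}
R(y_1/y_2)\,\kappa(y_1)\,R(vy_1y_2)\,\kappa(y_2)=\kappa(y_2)\,R(vy_1y_2)\,\kappa(y_1)\,R(y_1/y_2).
\end{equation}
Here and below, an operator on a single factor acts on the last tensor factor.

The shape of~\eqref{E:RE} has the following explanation, which the proofs do not use. Invert the matrix of $\Delta$ weights at $1/(vy)$, multiply by $v$ when the column is left occupied, and conjugate by the operator that multiplies a loaded carrier by $-vy$. The result is the matrix of $\Gamma$ weights at $y$. So a pair of rows is a double row in the sense of~\cite{Sklyanin}, and~\eqref{E:RE} takes the place of Gray's caduceus relation.

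\begin{theorem}\label{T:main}
For every $n\ge1$ and every bend $\kappa$, the following are equivalent.
\begin{enumerate}
\item The reflection equation~\eqref{E:RE} holds.
\item $A(y_1)A(y_2)=A(y_2)A(y_1)$, for any number of particles.
\item For every two-particle configuration $\mu$,
\begin{equation}\label{E:FE2}
(v-x_1/x_2)\,Z_\mu(x_1,x_2)=R(x_1/x_2)\,Z_\mu(x_2,x_1).
\end{equation}
\item $\kappa(y)=(M-vy)(1-yM)^{-1}$ for a constant matrix $M$ that satisfies
\begin{equation}\label{E:CRE}
TMTM=MTMT\quad\text{on }V\otimes V .
\end{equation}
\end{enumerate}
\end{theorem}

We call such a bend \textbf{solvable}. Equation~\eqref{E:FE2} is Gray's functional equation for a transposition, written for all charges at once.

To list the solutions of~\eqref{E:CRE}, write $m_j=M_{jj}$. Call $j\to a$ an \textbf{arrow} if $a\ne j$ and $M_{aj}\ne0$. An \textbf{arc} is a pair of colors joined by at least one arrow. If $\{j,j^*\}$ is an arc, put $\pi_j=M_{jj^*}M_{j^*j}$. If $j$ is on no arc, put $j^*=j$ and $\pi_j=0$.

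\begin{theorem}\label{T:list}
The following conditions imply~\eqref{E:CRE}.
\begin{enumerate}[label={\normalfont\bfseries(\roman*)}]
\item Distinct arcs are disjoint.
\item If $j\to a$ and $k\to b$ lie on distinct arcs, then $j<k$ if and only if $a>b$, and
\[
g(j-b)\,g(b-a)=g(j-k)\,g(k-a).
\]
\item If $\{p<p'\}$ is an arc, then $m_c=m_p$ for $c\le p$, and $m_c=0$ for $c\ge p'$.
\item $m_k(m_k-m_j)=[j^*\ge k]\,\pi_j-[k^*\ge j]\,\pi_k$ for all $j<k$.
\end{enumerate}
They are also necessary, provided that $g(a+b)\ne-g(a)g(b)$ whenever $n$ divides none of $a$, $b$, $a+b$.
\end{theorem}

\noindent See Appendix~\ref{A:cases} for the proof. The proviso always holds for Gauss sums, since then $|g(a)|^2=v<1$ for $n\nmid a$.

The following family will be needed for Whittaker functions. Choose $\beta\in\CC$, $\tau\in\CC^\times$, and numbers $\gamma(l)$ for the colors $l<n$, subject to
\begin{equation}\label{E:gamma}
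\gamma(l)\gamma(n-l)=\tau+[2l=n]\,\beta\gamma(l).
\end{equation}
Put
\begin{equation}\label{E:M}
Mu_l=\gamma(l)\,u_{n-l}-[2l\le n]\,\beta\,u_l\quad(l<n),\qquad Mu_n=0\quad\text{if }n\in\cC .
\end{equation}
The arcs are the pairs $\{l,n-l\}$, and $\pi_l=\tau$ on each of them. Conditions \textbf{(i)}--\textbf{(iii)} are immediate. Both sides of \textbf{(iv)} vanish unless $2k=n$, and in that case \textbf{(iv)} is~\eqref{E:gamma}. So $M$ defines a solvable bend, which we call a \textbf{reflecting bend}. Note that $M(M+\beta)u_l=\tau u_l$ for $l<n$. Gray's bend~\eqref{E:gray} is the case $\beta=0$, $\tau=v$, $\gamma(l)=g(2l)$.

\begin{lemma}[Isaev--Ogievetsky~\cite{IO}]\label{L:baxter}
Let $T$ and $M$ be operators with $T(T+1-v)=v$ and $TMTM=MTMT$. Then $S(x)=(M-x)(1-xM)^{-1}$ satisfies
\begin{equation}\label{E:S}
R(x_1/x_2)\,S(x_1)\,R(x_1x_2)\,S(x_2)=S(x_2)\,R(x_1x_2)\,S(x_1)\,R(x_1/x_2).
\end{equation}
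\end{lemma}

\noindent Our $M$ may be singular, so a proof is included in Appendix~\ref{A:baxter}.

\begin{proof}[Proof of \textbf{\upshape(a)}$\,\Leftrightarrow\,$\textbf{\upshape(d)} in Theorem~\ref{T:main}]
Assume \textbf{(a)}, and put $M=\kappa(0)$. Apply~\eqref{E:RE} to $u\otimes u_\infty$ and take the component in $u_\infty\otimes V$. After division by $v(1-v)y_1$, this reads
\[
(1-vy_1y_2)\bigl(\kappa(y_2)-\kappa(y_1)\bigr)=(y_2-y_1)\bigl(\kappa(y_2)\kappa(y_1)-v\bigr).
\]
Setting $y_1=0$ gives $\kappa(y)(1-yM)=M-vy$. Setting $y_1=0$ and then $y_2=0$ in~\eqref{E:RE} gives~\eqref{E:CRE}.

Assume \textbf{(d)}, and put $Mu_\infty=0$. The formula for $\kappa$ then holds on $u_\infty$ too. The operator $MTM$ kills every basis tensor containing $u_\infty$, and $T$ preserves the span of these tensors. So~\eqref{E:CRE} holds on the extended space. Now apply Lemma~\ref{L:baxter} to $v^{-1/2}M$, with $x_i=v^{1/2}y_i$.
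\end{proof}

We prove \textbf{(d)}$\,\Rightarrow\,$\textbf{(b)} in Section~\ref{S:eval}, and \textbf{(b)}$\,\Rightarrow\,$\textbf{(c)}$\,\Rightarrow\,$\textbf{(d)} in Section~\ref{S:FE}.

\section{Transfer Matrices and the Evaluation of $Z$}\label{S:eval}

Let $W$ be the hyperoctahedral group. Its generator $s_i$ interchanges $x_i$ and $x_{i+1}$ for $i<r$, and $s_r$ inverts $x_r$. Given a matrix $M$, define operators $\sigma_i$ on $\CC(\bx)\otimes V^{\otimes r}$ by
\[
\sigma_i(f\xi)=(s_if)\,\frac{R_{i,i+1}(x_i/x_{i+1})}{1-vx_i/x_{i+1}}\,\xi\quad(i<r),\qquad
\sigma_r(f\xi)=(s_rf)\,x_rS(x_r)\,\xi,
\]
for $f\in\CC(\bx)$ and $\xi\in V^{\otimes r}$. They are involutions. In this section we assume Theorem~\ref{T:main}\textbf{(d)}. Then~\eqref{E:YBE} and~\eqref{E:S} are the braid relations for the $\sigma_i$, so we obtain an action $w\mapsto\sigma_w$ of $W$. Put
\begin{gather*}
\Pi=\sum_{w\in W}\sigma_w,\qquad \omega(t)=\frac{1-vt}{1-t},\qquad \Omega(y)=\prod_{i=1}^r\omega(yx_i)\,\omega(y/x_i),\\
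C=\prod_{i=1}^r\omega(x_i^2)\prod_{i<j}\omega(x_i/x_j)\,\omega(x_ix_j).
\end{gather*}

\begin{theorem}\label{T:eval}
Let $\kappa$ be as in Theorem~\ref{T:main}\textbf{\upshape(d)}. For every configuration $\mu$ of $r$ particles,
\begin{equation}\label{E:eval}
Z_\mu=C\sum_{w\in W}\sigma_w(u_\mu)\qquad\text{and}\qquad\sum_\nu A_{\nu\mu}(y)\,Z_\nu=\Omega(y)\,Z_\mu .
\end{equation}
The $Z_\mu$ are linearly independent over $\CC$, and the transfer matrices commute.
\end{theorem}

Let $\cN_i$ be the $(-1)$-eigenspace of $\sigma_i$. It is killed by $\Pi$, and it is stable under multiplication by $s_i$-invariant functions. In the next lemma the tensor factors not shown are arbitrary.

\begin{lemma}\label{L:rel}
The space $\cN_r$ contains $(x-M)u$, for $u\in V$, in the last factor. For $i<r$, the space $\cN_i$ contains the following vectors in the factors $i$ and $i+1$:
\begin{equation}\label{E:rel}
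u_j\otimes u_j,\qquad u_k\otimes u_j-g(k-j)\,u_j\otimes u_k\qquad(j,k\in\theta+\ZZ,\ \ 0<j-k<n).
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the identity $xS(x)(x^{-1}-M)=M-x$. For the second, multiply by a power of $x_ix_{i+1}$ so that $j\in\cC$. The first vector in~\eqref{E:rel} then satisfies $T\xi=-\xi$, and so does the second if $k\in\cC$. On such vectors $R(t)=-(1-vt)$. If $k\notin\cC$, the second vector is $x_i\xi-x_{i+1}T\xi$ with $\xi=u_{k+n}\otimes u_j$. It lies in $\cN_i$ because $R(t)(1-tT)=(1-vt)(T-t)$.
\end{proof}

\begin{lemma}[Pieri rule]\label{L:pieri}
As power series in $y$, we have $\Omega(y)\,\Pi u_\mu=\sum_\nu A_{\nu\mu}(y)\,\Pi u_\nu$.
\end{lemma}

\begin{proof}
Since $\Omega(y)$ is $W$-invariant, it suffices to reduce $\Omega(y)u_\mu$ modulo the spaces $\cN_i$. We represent a loaded carrier with next stop $k$ by
\[
p_k=\frac{1-v}{1-yx}\,u_k\quad\text{in the $\Delta$ row},\qquad p'_k=\frac{1-v}{1-y/x}\,u_k\quad\text{in the $\Gamma$ row}.
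\]

\textbf{The $\Delta$ row.} Write $\equiv$ for congruence modulo $\cN_1+\dots+\cN_{r-1}$. We have
\begin{align*}
\omega(yx)u_j&=u_j+y\,p_{j-n},& p_k\otimes\omega(yx)u_j&\equiv g(k-j)\,u_j\otimes p_k\quad(j-n<k<j),\\
p_j&=(1-v)u_j+y\,p_{j-n},& p_j\otimes\omega(yx)u_j&\equiv-vy\,u_j\otimes p_{j-n}.
\end{align*}
To check the congruences, clear the symmetric denominator $(1-yx_i)(1-yx_{i+1})$. They become
\begin{align*}
u_k\otimes(u_j-vy\,u_{j-n})&\equiv g(k-j)\,(u_j-y\,u_{j-n})\otimes u_k,\\
u_j\otimes(u_j-vy\,u_{j-n})&\equiv-vy\,(u_j-y\,u_{j-n})\otimes u_{j-n},
\end{align*}
and these follow from~\eqref{E:rel} and $g(k-j)g(j-k)=v$.

Apply the four identities to $\prod_i\omega(yx_i)\,u_\mu$, one column at a time from left to right. At each stage, every term is a tensor product of three parts: vectors $u_j$ for the particles left behind, at most one $p_k$, and vectors $\omega(yx)u_j$ for the particles not yet reached. The coefficients that appear are the weights of Table~\ref{tab:weights}. After column $\theta$, a carrier of color $l$ appears as $p_{l-n}$ in the last factor.

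\textbf{The bend.} Multiply by the symmetric function $\prod_i\omega(y/x_i)$, which preserves the congruences used so far. Modulo $\cN_r$, the vectors $(x-vy)u_l$ and $(1-yx)\kappa(y)u_l$ are both congruent to $(M-vy)u_l$. The function $(1-yx)(1-y/x)$ is invariant under $x\mapsto x^{-1}$. Hence, modulo $\cN_r$,
\[
\omega(y/x)\,p_{l-n}=\frac{(1-v)(x-vy)}{(1-yx)(1-y/x)}\,u_l\equiv\frac{1-v}{1-y/x}\,\kappa(y)u_l=\sum_{l'}\kappa_{l'l}(y)\,p'_{l'} .
\]

\textbf{The $\Gamma$ row.} The list~\eqref{E:rel} is preserved by $u_j\otimes u_k\mapsto u_{-k}\otimes u_{-j}$. So the mirror images of the four identities hold:
\begin{align*}
\omega(y/x)u_j&=u_j+y\,p'_{j+n},& \omega(y/x)u_j\otimes p'_k&\equiv g(j-k)\,p'_k\otimes u_j\quad(j<k<j+n),\\
p'_j&=(1-v)u_j+y\,p'_{j+n},& \omega(y/x)u_j\otimes p'_j&\equiv-vy\,p'_{j+n}\otimes u_j .
\end{align*}
Apply them from right to left. To any fixed order in $y$, the carrier is empty after finitely many columns, and what remains is $\sum_\nu A_{\nu\mu}(y)u_\nu$.
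\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:eval}]
In a tour with $\nu_1>\mu_1$, the carrier leaves column $\mu_1$ loaded, with some next stop $k$. It then drops its particle at $k+mn$, with weight $(1-v)y^m$. So Lemma~\ref{L:pieri} is an identity of rational functions:
\[
\Omega(y)\,\Pi u_\mu=\sum_{\nu_1\le\mu_1}A_{\nu\mu}(y)\,\Pi u_\nu+(1-v)\sum_{k,\nu'}B_{k,\nu';\mu}(y)\sum_{w\in W}\frac{\sigma_w(u_k\otimes u_{\nu'})}{1-y/w(x_1)} .
\]
All the sums are finite. Multiply by $(1-y/x_1)/(1-v)$ and put $y=x_1$. On the right, only the terms with $w(x_1)=x_1$ survive. These $w$ form the group generated by $s_2,\dots,s_r$. If $\Pi'$ is the sum over this group, we obtain
\[
\omega(x_1^2)\prod_{j>1}\omega(x_1/x_j)\,\omega(x_1x_j)\;\Pi u_\mu=\sum_{k,\nu'}B_{k,\nu';\mu}(x_1)\;u_k\otimes\Pi'u_{\nu'} .
\]
Thus $C\,\Pi u_\mu$ satisfies the recursion~\eqref{E:Z}. This proves the first formula in~\eqref{E:eval}, and the second follows from Lemma~\ref{L:pieri}.

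Now use~\eqref{E:z}, and expand $Z_\mu$ in powers of $z_1$, then of $z_2$, and so on. The particle taken away by the first carrier contributes $z_1^{-j}$ if it is picked up at column $j$ of the $\Gamma$ row. It contributes nonnegative powers if it is picked up in the $\Delta$ row. Every other pick-up contributes positive powers. By induction, the lexicographically lowest term of $Z_\mu$ is $\bz^{-\mu}$, so the $Z_\mu$ are independent. Finally,
\[
\sum_\nu\bigl(A(y_1)A(y_2)\bigr)_{\nu\mu}Z_\nu=\Omega(y_1)\Omega(y_2)Z_\mu
\]
is symmetric in $y_1$ and $y_2$. Hence the transfer matrices commute.
\end{proof}

\section{Functional Equations for the Partition Function}\label{S:FE}

\begin{theorem}\label{T:FE}
For every solvable bend, every $r$, and every $\mu$,
\begin{align*}
(v-x_i/x_{i+1})\,Z_\mu(\bx)&=R_{i,i+1}(x_i/x_{i+1})\,Z_\mu(s_i\bx)\qquad(i<r),\\
(v-x_r^2)(1-x_rM)\,Z_\mu(\bx)&=x_r(1-vx_r^2)(M-x_r)\,Z_\mu(s_r\bx).
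\end{align*}
\end{theorem}

\begin{proof}
The function $C/\omega(x_i/x_{i+1})$ is $s_i$-invariant, and $C/\omega(x_r^2)$ is $s_r$-invariant. So the equations say that $Z_\mu/C$ is fixed by $\sigma_i$ and by $\sigma_r$. This holds by~\eqref{E:eval}.
\end{proof}

In the rest of this section, $\kappa$ is an arbitrary bend.

\begin{proof}[Proof of \textbf{\upshape(b)}$\,\Rightarrow\,$\textbf{\upshape(c)} in Theorem~\ref{T:main}]
Let both particles of $\mu$ lie in layers less than $e$. Consider the entries $(A(y_2)A(y_1))_{\nu\mu}$ with $\nu_1$ in layer $e+1$ and $\nu_2$ in layer $e$. Indexed by the colors of $\nu_1$ and $\nu_2$, they form a vector in $V\otimes V$. We claim that this vector is
\begin{equation}\label{E:far}
(1-v)^2(y_1y_2)^e\,\omega(y_1y_2)\,(y_1+y_2\Tb)\,Z_\mu(y_1,y_2).
\end{equation}

Each carrier must enter the layers less than $e$ empty and leave them loaded. Say that they leave with colors $l_1$ and $l_2$. The weight collected in these layers is the coefficient of $u_{l_1}\otimes u_{l_2}$ in $(y_1y_2)^eZ_\mu(y_1,y_2)$.

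The first carrier drops its particle, and the second may move it $d\ge1$ layers to the right along its $\Delta$ row. The total weight for this particle to end up in layer $e+i$ is
\[
(1-v)\,y_1^i\Bigl(1+(1-v)\sum_{d\ge1}(y_1y_2)^d\Bigr)=(1-v)\,y_1^i\,\omega(y_1y_2).
\]
There are then three possibilities for the second carrier in its $\Gamma$ row.
\begin{itemize}
\item $i=1$, and it drops its particle in layer $e$. This gives $(1-v)\,u_{l_1}\otimes u_{l_2}$.
\item $i=0$, and it carries its particle to layer $e+1$. This gives $(1-v)\,y_2\,g(l_1-l_2)\,u_{l_2}\otimes u_{l_1}$.
\item $i=0$ and $l_2<l_1$. It drops its particle in layer $e$ and carries the other one to layer $e+1$. This gives $(1-v)^2y_2\,u_{l_1}\otimes u_{l_2}$.
\end{itemize}
The last two add up to $(1-v)\,y_2\,\Tb(u_{l_1}\otimes u_{l_2})$, which proves the claim.

By \textbf{(b)}, the vector~\eqref{E:far} is symmetric in $y_1$ and $y_2$. This is equivalent to~\eqref{E:FE2}, because $(t+\Tb)R(t)=(v-t)(1+t\Tb)$.
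\end{proof}

\begin{proof}[Proof of \textbf{\upshape(c)}$\,\Rightarrow\,$\textbf{\upshape(d)} in Theorem~\ref{T:main}]
Put $M=\kappa(0)$. Fix a column $j=l_0+3n$ in layer $3$, and let $k$ range over layers $0$ and $1$. Put $Yu_k=u_{k+n}+Mu_k$ in layer $0$, and $Yu_k=u_{k+n}+u_{k-n}$ in layer $1$.

We first expand $Z_{(j,k)}$ at $x_1=0$. The particle taken away by the first carrier contributes $x_1^{-m}$ if it is picked up in layer $m$ of the $\Gamma$ row. Every other pick-up contributes positive powers. A particle in layer $2$ must first have been carried there. So for the orders $-3$ and $-2$, the carrier takes the particle at $j$ in the $\Gamma$ row, and it either ignores the other particle or carries it to the next stop. Hence
\begin{equation}\label{E:expand}
Z_{(j,k)}=x_1^{-3}\,u_{l_0}\otimes\bigl(\Psi_{x_2}(u_k)+(1-v)\,x_1\Psi_{x_2}(Yu_k)\bigr)+O(x_1^{-1}).
\end{equation}

Next we expand at $x_2=0$. By~\eqref{E:one} the pole has order at most $3$, and the orders $-3$ and $-2$ come from tours of the first carrier that leave the remaining particle in layer $2$ or $3$. In such a tour, the carrier enters layers $0$ and $1$ empty and leaves them loaded. Its weight therefore depends on $k$ only through the components of $\Psi_{x_1}(u_k)$. So these two coefficients are the images of $\Psi_{x_1}(u_k)$ under $\CC(x_1)$-linear maps that do not depend on $k$.

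The matrix $R(t)/(v-t)$ is regular at $t=0$. Comparing the coefficients of $x_1^{-2}$ by means of~\eqref{E:FE2}, we obtain a $\CC(x)$-linear map $\Phi$, independent of $k$, such that
\[
\Psi_x(Yu_k)=\Phi\,\Psi_x(u_k).
\]
For $k$ in layer $1$, formula~\eqref{E:one} shows that the vectors $\Psi_x(u_k)$ are a basis of $\CC(x)\otimes V$, and that $\Psi_x(Yu_k)=(x+x^{-1})\Psi_x(u_k)$. So $\Phi=x+x^{-1}$. For $k$ in layer $0$ we now get
\[
x^{-1}+(1-v)x+x^2\kappa(x)+\bigl(1+x\kappa(x)\bigr)M=(x+x^{-1})\bigl(1+x\kappa(x)\bigr),
\]
that is, $\kappa(x)(1-xM)=M-vx$.

It remains to prove~\eqref{E:CRE}. With this $\kappa$, summing the geometric series in~\eqref{E:one} gives
\[
\Psi_x(u_{l+mn})=\omega(x^2)\bigl(x^{-m}+x^{m+1}S(x)\bigr)u_l .
\]
So $Z_{(j,k)}/C$ is fixed by $\sigma_2$, by~\eqref{E:Z}. It is fixed by $\sigma_1$, by \textbf{(c)}. As $j$ runs over layer $3$ and $k$ over layer $1$, these vectors form a basis over $\CC(x_1,x_2)$, by~\eqref{E:expand}. The operator $(\sigma_1\sigma_2)^4$ is $\CC(x_1,x_2)$-linear, so it is the identity. This is~\eqref{E:S}. Setting $x_1=0$ and then $x_2=0$ gives~\eqref{E:CRE}.
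\end{proof}

\section{Algebraic Preliminaries}\label{S:prelim}

Let $F$ be a nonarchimedean local field of odd residue characteristic $p$. Let $E$ be $F$, a quadratic extension of $F$, or the quaternion division algebra over $F$, with its standard involution $c\mapsto\bar c$. Let $\oo$ be the valuation ring of $E$, and choose a uniformizer $\varpi$ with $\bar\varpi=\pm\varpi$. Put $q=\#(\oo/\varpi\oo)$ and $|\varpi|=q^{-1}$.

Let $\VV$ be a nondegenerate $\varepsilon$-hermitian right $E$-space of Witt index $r\ge1$, where $\varepsilon=\pm1$. It is the orthogonal sum of an anisotropic space $\VV_0$ and $r$ hyperbolic planes with isotropic bases $e_i,e_{-i}$, where $\langle e_i,e_{-i}\rangle=1$. We exclude the case $E=F$, $\varepsilon=1$, $\VV_0=0$. Let $G$ and $G_0$ be the isometry groups of $\VV$ and $\VV_0$. Let $K\subset G$ be the stabilizer of the lattice
\[
\bigoplus_i\,(e_i\oo\oplus e_{-i}\oo)\oplus\{b\in\VV_0:\langle b,b\rangle\in\oo\}.
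\]

Let $B=HU$ be the stabilizer of the flag defined by $e_1,\dots,e_r$, let $\delta$ be its modular character, and let $U^-$ be the opposite unipotent radical. Here $H=h_1(E^\times)\times\dots\times h_r(E^\times)\times G_0$, where $h_i(c)$ sends $e_i\mapsto e_ic$ and $e_{-i}\mapsto e_{-i}\bar c^{-1}$. We represent $s_i$, for $i<r$, by a permutation of the planes, and $s_r$ by $e_r\mapsto e_{-r}\mapsto\varepsilon e_r$. Let $U_i$ and $U_i^-$ be the simple root groups, and let $L_i$ be the Levi subgroup that they generate with $H$.

For $i<r$, an element of $U_i^-$ is determined by $e_i\mapsto e_i+e_{i+1}a$ with $a\in E$. An element of $U_r^-$ is determined by
\[
e_r\mapsto e_r+b+e_{-r}a,\qquad b\in\VV_0,\quad a+\varepsilon\bar a+\langle b,b\rangle=0,
\]
and the group law is $(b,a)(b',a')=(b+b',\,a+a'-\langle b,b'\rangle)$. In both cases, the element has \textbf{level} $m$ if $|a|=q^m$. The identity has level $-\infty$. Haar measures give volume $1$ to intersections with $K$. We use the following standard facts \cite[\S\S4.4, 7.3, 10.1]{BT}, \cite{Tits}.
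\begin{enumerate}[label=\textbf{(S\arabic*)}]
\item We have $G=BK$ and $G_0\subset K$. On $\VV_0$ we have $|\langle b,b'\rangle|^2\le|\langle b,b\rangle|\,|\langle b',b'\rangle|$. The elements of $U_i^-$ of level at most $m$ form a compact open subgroup, equal to $U_i^-\cap K$ for $m=0$. For $i=r$ we denote it by $U_{(m)}$.
\item For $1\ne u\in U_i^-$ there are unique $u',u''\in U_i$ such that $\ww(u)=u'uu''$ lies in $Hs_i$. They lie in $K$ if $u$ has level at least $0$.
\item There is an Iwahori subgroup $I=(I\cap B)(K\cap U^-)$ of $K$, containing $H\cap K$, with $G=\bigsqcup_{w\in W}BwI$. Put $I_i=I\cap L_i$. Then $L_i=U_iH\{1,s_i\}I_i=U_i^-H\{1,s_i\}I_i$. If $s_iw>w$, then $w^{-1}I_iw\subset I$. For $u\in U_i^-$, we have $us_i\in BI$ exactly when $u$ has level at least $0$.
\end{enumerate}

By a \textbf{tame cover} we mean a topological central extension $\widetilde G$ of $G$, by a finite subgroup of $\CC^\times$ of order prime to $p$, with the following properties.
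\begin{enumerate}[label=\textbf{(C\arabic*)}]
\item It splits over $K$. We fix a splitting and regard $K$ as a subgroup of $\widetilde G$.
\item The preimages of the $r+1$ factors of $H$ commute with one another.
\item There is a character $\chi$ of $E^\times$ with $\chi(\varpi)=\chi(-1)=1$ such that
\[
t^{-1}h_r(c)\,t=\chi(c)^{-1}h_r(\varpi^{-1}c\varpi)
\]
for all $c\in\oo^\times$ and all lifts $t$ of $h_r(\varpi)$.
\end{enumerate}
The usual metaplectic covers have these properties. For commutative $E$, compose the tame symbol with any character $\eta$ of $(\oo/\varpi\oo)^\times$, and restrict to $G$ the resulting cover of $\GL(\VV)$. That cover splits over the stabilizer of a lattice, and distinct diagonal blocks commute up to the symbol of their determinants \cite{KP,BLS}. In $H$ these determinants are units, so \textbf{(C2)} holds. The commutator formula on the diagonal torus gives \textbf{(C3)}, with $\chi(c)=\eta(c\bar c)^{\pm1}$ on units. For quaternionic $E$, do the same after regarding $\VV$ as an $F$-space.

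From now on, $n$ is the order of $\chi$. Unipotent subgroups lift canonically to $\widetilde G$, compatibly with $K$ and with conjugation. After enlarging the kernel if necessary, we can rescale a lift $t_r$ of $h_r(\varpi)$ so that $s_rt_rs_r^{-1}=t_r^{-1}h_r(\varpi\bar\varpi^{-1})$. This determines $t_r$ up to sign. Permutations fixing $r$ commute with $t_r$ by \textbf{(C2)}, since they are products of unipotent elements and elements $h_i(-1)$ acting on the other planes. So the permutations carry $t_r$ to well-defined commuting lifts $t_i$ of $h_i(\varpi)$. They satisfy
\begin{equation}\label{E:comm}
h_i(c)\,t_i^m\in\chi(c)^{-m}\,t_i^m\,h_i(\oo^\times)\qquad(c\in\oo^\times,\ m\in\ZZ).
\end{equation}
Put $t^\nu=\prod_it_i^{\nu_i}$. Define $\alpha_i\in\ZZ^r$ by $t^{\alpha_i}=t_it_{i+1}^{-1}$ for $i<r$, and $t^{\alpha_r}=t_r$.

Let $\psi_E$ be a character of $E$ that is trivial on $\oo$ and not on $\varpi^{-1}\oo$. Let $\psi$ be a character of $U^-$ that factors through $\prod_iU_i^-$, equals $\psi_E(a)$ on $U_i^-$ for $i<r$, and is nontrivial on $U_r^-$. We assume that the least $m$ for which $\psi$ is nontrivial on $U_{(m)}$ is $1$ or $2$, and we call it $2\theta$. Every nondegenerate character is conjugate under $H$ to one of this kind.

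The \textbf{spherical vector} and the \textbf{spherical Whittaker function} are
\[
\phi(\zeta\,u\,t^\nu k)=\zeta\,\delta^{1/2}(t^\nu)\,\bz^\nu,\qquad \cW(\tilde g)=\int_{U^-}\phi(u\tilde g)\,\psi(u)\,du,
\]
where in the first formula $\zeta$ is in the kernel, $u\in U$, and $k\in K$. The integral is taken one coefficient at a time, since the set of $u\in U^-$ giving a fixed exponent $\nu$ is compact. The same compactness holds in the opposite unipotent radical of $L_iB$ when $\nu$ is fixed modulo $\ZZ\alpha_i$. Sorting the exponents of $\cW$ modulo $n\ZZ^r$ gives the $n^r$ scalar spherical Whittaker functions of the principal series. Since $\cW(t^{-\lambda})=0$ unless $\lambda$ is a partition, the values at partitions determine $\cW$.

\section{Connections to Whittaker Functions}\label{S:whit}

We attach a model to $\widetilde G$. It has the $n$ and $\theta$ just defined, and
\[
v=q^{-1},\qquad g(d)=q^{-1}\sum_{c\in(\oo/\varpi\oo)^\times}\chi(c)^d\,\psi_E(\varpi^{-1}c).
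\]
For $u\in U_i^-$ of level $m\in\ZZ$, form $\ww(u)$ in $\widetilde G$, and define the root of unity $\zeta(u)$ by $\ww(u)\in\zeta(u)\,t^{m\alpha_i}K$. Let $X_m$ be the set of elements of level $m$ in $U_r^-$, and let $Q=[U_{(2)}:U_{(0)}]=\delta(t_r)^{-1}$. For $0<j\in\theta+\ZZ$, put
\begin{equation}\label{E:param}
\tau=\vol U_{(-1)},\qquad \beta=Q^{-n/2}\int_{X_n}\zeta(u)\,du,\qquad
\gamma(j)=Q^{-j}\int_{X_{2j}}\zeta(u)\,\psi(t_r^{\theta-j}ut_r^{j-\theta})\,du .
\end{equation}
Finally, let $\rho=(\theta+r-1,\dots,\theta+1,\theta)$.

\begin{theorem}\label{T:whit}
Let $\widetilde G$ be a tame cover. The numbers~\eqref{E:param} satisfy~\eqref{E:gamma}, so they define a reflecting bend. For this bend and every partition $\lambda$ with at most $r$ parts,
\[
\bz^{-\rho}\,\delta^{-1/2}(t^\lambda)\,\cW(t^{-\lambda})=\prod_{i=1}^r\frac{1+\beta z_i^n-\tau z_i^{2n}}{1-vz_i^{2n}}\cdot Z_{\lambda+\rho}.
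\]
The classes of exponents modulo $n$ on the left correspond to the colors of the departing carriers on the right.
\end{theorem}

The $i$th factor of the product can be absorbed into the weights of the $i$th bend. We begin the proof in rank one. For $\lambda\in\ZZ^r$ and $\mu=\lambda+\rho$, put $\psi_\lambda(u)=\psi(t^{-\lambda}ut^\lambda)$. On $U_i^-$, this character first becomes nontrivial at level $\ell_i(\mu)$, where $\ell_i(\mu)=\mu_i-\mu_{i+1}$ for $i<r$ and $\ell_r(\mu)=2\mu_r$. With $M$ as in~\eqref{E:M}, define
\[
\cD_i=c_i\,(1+\sigma_i),\qquad c_i=\omega(x_i/x_{i+1})\quad(i<r),\qquad c_r=\frac{1+\beta x_r-\tau x_r^2}{1-x_r^2}.
\]

\begin{lemma}\label{L:rankone}
The numbers~\eqref{E:param} satisfy~\eqref{E:gamma}. If $\ell_i(\mu)>0$, then
\[
\bz^{-\mu}\int_{U_i^-}\phi(u)\,\psi_\lambda(u)\,du=\cD_i\,\bz^{-\mu}.
\]
If $\ell_i(\mu)\le0$, the integral vanishes. If $\ell_i(\mu)=0$, then $\cD_i\bz^{-\mu}=0$.
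\end{lemma}

\begin{proof}
The integral vanishes for $\ell_i(\mu)\le0$ because $\phi$ is right $K$-invariant. The last claim follows from Lemma~\ref{L:rel}, since $u_0=(x-M)u_n$. By \textbf{(S2)}, $\zeta=1$ at level $0$, and $\phi(u)=\zeta(u)\phi(t^{m\alpha_i})$ at every level $m\ge0$.

\textbf{Case 1:} $i<r$. An element $u$ of level $m$ is $t_i^mu_*t_i^{-m}$, where $u_*$ has level $0$ and $\ww(u_*)\in s_i\,h_i(a\varpi^m)\,h_{i+1}(\oo^\times)$. So $\zeta(u)=\chi(a)^m$ by~\eqref{E:comm}. Write $(j,k)=(\mu_i,\mu_{i+1})$ and $s=x_i/x_{i+1}$. Summing over the levels, we find that the left side is, in the factors $i$ and $i+1$,
\begin{equation}\label{E:GL2}
\Bigl(1+(1-v)\sum_{0<dn<j-k}s^d\Bigr)u_j\otimes u_k+g(j-k)\,u_k\otimes u_j .
\end{equation}
Write $u_j\otimes u_k=f\xi$, where $\xi=u_l\otimes u_{l'}\in V\otimes V$ and $f$ is a monomial. Then $s_if=s^ef$, where $j-k=en+l-l'$. Since $\cD_i\xi=(T+1)\xi$, we have
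\[
\cD_i(f\xi)=f\bigl(s^e(T+1)+\omega(s)(1-s^e)\bigr)\xi=f\bigl(1+(1-v)(s+\dots+s^e)+s^eT\bigr)\xi .
\]
This equals~\eqref{E:GL2}.

\textbf{Case 2:} $i=r$. We drop the subscript from $t_r$, $h_r$, $z_r$, and $x_r$, and we put $j=\mu_r$. At level $m$ we have $\ww(u)\in\zeta(u)\,t^m s_r\,h(\bar\varpi^ma)\,G_0$. Conjugation by $t$ raises the level by $2$ and preserves $\chi(a)$. By~\eqref{E:comm},
\begin{equation}\label{E:zeta}
\zeta(tut^{-1})=\chi(a)\,\zeta(u),\qquad \zeta\bigl(h(c)uh(c)^{-1}\bigr)=\chi(c)^{-m}\zeta(u)\quad(c\in\oo^\times).
\end{equation}
Suppose that $u'$ has lower level than $u$. By \textbf{(S1)}, the elements $u$ and $uu'$ have the same level and the same value of $\chi(a)$. Moreover $\zeta(uu')=\zeta(u)$. This is trivial for $m=0$, it follows from the right $K$-invariance of $\phi$ for $m=1$, and~\eqref{E:zeta} extends it to all $m$. So the levels $m>2j$ contribute nothing to the integral. In the last factor, the left side is therefore
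\[
\Theta_j=z^{-j}\sum_{0\le m<2j}d_mz^m+\gamma(j)z^j,\qquad d_0=1,\quad d_m=Q^{-m/2}\int_{X_m}\zeta(u)\,du\quad(m>0).
\]
By~\eqref{E:zeta}, we have $d_m=0$ unless $n\mid m$. Also $d_{m+2n}=d_m$ for $m>0$, $d_n=\beta$, $d_{2n}=\vol X_0=1-\tau$, and $\gamma(j+n)=\gamma(j)$. It follows that
\begin{align}
(x+x^{-1})\Theta_j-\Theta_{j+n}&=\Theta_{j-n}&&(j>n),\label{E:rec1}\\
\Theta_l&=z^{-l}+[2l>n]\,\beta z^{n-l}+\gamma(l)z^l&&(l\in\cC),\label{E:init}\\
(x+x^{-1})\Theta_l-\Theta_{l+n}&=\gamma(l)z^{l-n}-[2l\le n]\,\beta z^{-l}+\tau z^{n-l}&&(l\in\cC).\label{E:rec2}
\end{align}

We claim that the $\CC$-span of the $\Theta_j$ is stable under multiplication by $x+x^{-1}$. Let $G_1$ be the isometry group of $e_rE\oplus\VV_0\oplus e_{-r}E$, and let $K_1=K\cap G_1$. By the Iwasawa decomposition,
\[
\int_{K_1}\phi(\tilde gkt^n)\,dk=\Lambda\,\phi(\tilde g)\quad(\tilde g\in\widetilde G_1),\qquad\text{where }\Lambda=\int_{K_1}\phi(kt^n)\,dk .
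\]
The group $K_1$ is the disjoint union of $(B\cap K_1)U_{(0)}$ and $(B\cap K_1)U_{(-1)}s_r$. Averaging over $B\cap K_1$ keeps exactly the exponents divisible by $n$. So $\Lambda$ is a positive multiple of
\[
\int_{U_{(0)}}\phi(ut^n)\,du+\int_{U_{(-1)}}\phi(ut^{-n})\,du
=Q^{-n/2}\Bigl(x+x^{-1}\int_{U_{(2n-1)}}\phi(u)\,du\Bigr)=Q^{-n/2}(x+x^{-1}+\beta).
\]
The $\Theta_j$ span the same space as the values of $z^{-\theta}\int_{U_r^-}\phi(u\tilde g)\psi(u)\,du$ for $\tilde g\in\widetilde G_1$. Multiplication by $\Lambda$ turns one such value into a finite linear combination of others. This proves the claim.

So~\eqref{E:rec2} is a linear combination of the $\Theta_j$. For $l=n$ it is a constant, hence zero, and so $\gamma(n)=-\tau$. For $l<n$, its negative powers of $z$ force it to be $\gamma(l)\Theta_{n-l}-[2l\le n]\,\beta\,\Theta_l$. Comparing the positive powers then gives~\eqref{E:gamma}. In all cases,~\eqref{E:rec2} equals $\sum_{l'}M_{l'l}\Theta_{l'}$.

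By Lemma~\ref{L:rel}, the vectors $\cD_ru_j$ satisfy this relation and~\eqref{E:rec1} as well. So it suffices to compare $\cD_ru_l$ with $\Theta_l$ for $l\in\cC$. We have
\[
\cD_ru_l=(1+\beta x-\tau x^2)(1-xM)^{-1}u_l .
\]
This is $(1+x(M+\beta))u_l$ for $l<n$, and $(1+\beta x-\tau x^2)u_n$ for $l=n$. Both agree with~\eqref{E:init}.
\end{proof}

The proof shows that $\cD_i$ preserves the span of the $\bz^{-\mu}$, and that it changes exponents only by multiples of $\alpha_i$. Let $\phi_w$ be the restriction of $\phi$ to the preimage of $BwI$, extended by zero. For a function $f$ on $\widetilde G$, put
\[
J_i(f,\tilde g)=\bz^{-\rho}\int_{U_i^-}f(u\tilde g)\,\psi(u)\,du .
\]

\begin{lemma}\label{L:demazure}
If $s_iw>w$, then $J_i(\phi_w+\phi_{s_iw},\tilde g)=\cD_iJ_i(\phi_w,\tilde g)$ for all $\tilde g\in\widetilde G$.
\end{lemma}

\begin{proof}
Both sides vanish unless $\tilde g=u'\tilde lwk$, with $u'$ in the unipotent radical of $L_iB$, $\tilde l\in\widetilde L_i$, and $k\in I$. In that case \textbf{(S3)} gives $\phi_w(u\tilde g)=\phi_1(u\tilde l)$ and $(\phi_w+\phi_{s_iw})(u\tilde g)=\phi(u\tilde l)$ for $u\in U_i^-$. So we must show that $J_i(\phi,\tilde l)=\cD_iJ_i(\phi_1,\tilde l)$. By \textbf{(S3)} again, we may take $\tilde l$ to be $t^{-\lambda}$ or $t^{-\lambda}s_i$.

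Let $\tau_i$ be the volume of the set of elements of negative level in $U_i^-$. Thus $\tau_i=v$ for $i<r$, and $\tau_r=\tau$. After conjugation by $t^\lambda$, the two integrals of $\phi_1$ run over the levels $\le0$ and the levels $\ge0$, respectively. Up to a constant common to each row, Lemma~\ref{L:rankone} gives the following values.
\[
\begin{array}{c|ccc}
 & J_i(\phi,t^{-\lambda})=J_i(\phi,t^{-\lambda}s_i) & J_i(\phi_1,t^{-\lambda}) & J_i(\phi_1,t^{-\lambda}s_i)\\\hline
\ell_i(\mu)>0 & \cD_i\bz^{-\mu} & \bz^{-\mu} & (\cD_i-\tau_i)\bz^{-\mu}\\
\ell_i(\mu)=0 & 0 & 0 & -\tau_i\bz^{-\mu}\\
\ell_i(\mu)<0 & 0 & 0 & 0
\end{array}
\]
Since $c_i+s_ic_i=1+\tau_i$, we have $\cD_i(\cD_i-\tau_i)=\cD_i$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:whit}]
Let $P$ be the left side of the formula. Let $P_w$ be the same expression with $\phi_w$ in place of $\phi$, so that $P=\sum_wP_w$. Since $BI\cap U^-=K\cap U^-$, we have $P_1=\bz^{-\mu}$.

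Integrate Lemma~\ref{L:demazure} against $\psi$ over the opposite unipotent radical of $L_iB$. For each class of exponents modulo $\ZZ\alpha_i$, this integral is a finite sum, so it commutes with $\cD_i$. We obtain
\begin{equation}\label{E:dem}
P_w+P_{s_iw}=\cD_iP_w\qquad(s_iw>w).
\end{equation}
Put $C'=C\prod_i(1+\beta x_i-\tau x_i^2)/(1-vx_i^2)$. Then $C'/c_i$ is $s_i$-invariant for every $i$. By~\eqref{E:dem}, $P$ lies in the image of each $\cD_i$. So $P/C'$ is fixed by each $\sigma_i$.

Also by~\eqref{E:dem}, $P_w$ is obtained from $\bz^{-\mu}$ by applying the operators $c_i\sigma_i+(c_i-1)$ along a reduced word for $w$. Hence
\[
P/C'=\sum_{w\in W}\sigma_w(f_w\,\bz^{-\mu}),
\]
with $f_w\in\CC(\bx)$ independent of $\lambda$. For the long element $w_0$, only $P_{w_0}$ involves $\sigma_{w_0}$. Its coefficient is $c_{i_1}\cdot s_{i_1}(c_{i_2})\cdots=C'$, so $f_{w_0}=1$.

Now replace $\lambda$ by $\lambda+n\nu$, where $\nu$ is a partition. Invariance under $\sigma_i$ gives
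\[
\sum_{w\in W}w(\bx^{-\nu})\,\sigma_w\bigl((f_w-f_{s_iw})\bz^{-\mu}\bigr)=0 .
\]
The maps $\nu\mapsto w(\bx^{-\nu})$ are distinct characters of the monoid of partitions, so they are linearly independent. Hence $f_w=f_{s_iw}$ for all $i$ and $w$, and every $f_w$ equals $1$. Thus $P=C'\,\Pi u_\mu$, which is $(C'/C)Z_\mu$ by Theorem~\ref{T:eval}.
\end{proof}

We close with four unramified examples. Let $q_F$ be the size of the residue field of $F$, and let $N$ and $\Tr$ be the norm and trace of the unramified quadratic extension. Take $\varpi\in F$ and a character $\psi_F$ of conductor $\oo\cap F$. For orthogonal groups put $\epsilon=\chi$. For unitary groups suppose that $\chi=\epsilon\circ N$ with $\epsilon(-1)=\epsilon(\varpi)=1$. Let $\mathfrak g(d)$ be defined like $g(d)$, but with $F$, $\epsilon$, and $\psi_F$. Let $\psi$ be $\psi_F$, or $\psi_F\circ\Tr$, of the coordinate $a$ or $b$ on each $U_i^-$. For a suitable sign of $t_r$, the parameters are those of Table~\ref{tab:groups}.

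\begin{table}[ht]
\caption{Parameters of the model for some unramified groups.}\label{tab:groups}
\begin{tabular}{llccccc}
\toprule
Group & $U_r^-$ & $\theta$ & $g(d)$ & $\gamma(j)$ & $\beta$ & $\tau$\\
\midrule
$\mathrm O(2r+1)$, split & $a=b^2$ & $1$ & $\mathfrak g(d)$ & $\mathfrak g(2j)$ & $[2\mid n](1-q_F^{-1})$ & $q_F^{-1}$\\
$\mathrm O(2r+2)$, non-split & $a=Nb$ & $1$ & $\mathfrak g(d)$ & $-\mathfrak g(j)^2$ & $0$ & $q_F^{-2}$\\
$\mathrm U(2r)$ & $a\in F$ & $\frac12$ & $-\mathfrak g(d)^2$ & $\mathfrak g(2j)$ & $1-q_F^{-1}$ & $q_F^{-1}$\\
$\mathrm U(2r+1)$ & $\Tr a=Nb$ & $1$ & $-\mathfrak g(d)^2$ & $\mathfrak g(j)^2\mathfrak g(2j)$ & $q_F^{-1}-q_F^{-2}$ & $q_F^{-3}$\\
\bottomrule
\end{tabular}
\end{table}

To see this, note that~\eqref{E:zeta} gives $\zeta(u)=\chi(a)^{m/2}$ at even levels. Odd levels occur here only for the unitary groups. There $h_r(\oo^\times)$ is transitive on $X_m/U_{(m-1)}$, so~\eqref{E:zeta} and $\ww(u^{-1})=\ww(u)^{-1}$ determine $\zeta$ up to the sign of $t_r$. The integrals~\eqref{E:param} are then finite sums, which are evaluated by the Hasse--Davenport relation.

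For odd $n$, the first row is Gray's bend~\eqref{E:gray}, and the product in Theorem~\ref{T:whit} equals $1$. Since $\mathrm O(2r+1)=\SO(2r+1)\times\{\pm1\}$, this case is \cite[Conjecture~1]{Gray}, with its normalization made explicit.

\section{Further Questions}\label{S:questions}

Theorem~\ref{T:main} assumes that the bend is regular at $y=0$ and conserves particles. There are solutions of~\eqref{E:RE} with a pole, such as $\kappa(y)=-1/y$, and we have not classified them. Bends that create or absorb a particle also remain to be studied.

Theorem~\ref{T:whit} uses only the reflecting bends. Theorem~\ref{T:list} contains others, including triangular ones, and Theorem~\ref{T:eval} evaluates their partition functions. We do not know whether these have a $p$-adic meaning.

Our treatment of Whittaker functions leaves out residue characteristic $2$, wild covers, and covers that fail \textbf{(C1)}--\textbf{(C3)}. It would be interesting to know which of these admit a lattice model.

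\appendix
\section{Proof of Lemma~\ref{L:baxter}}\label{A:baxter}

Put $M'=v^{-1}TMT$. By hypothesis, $M'$ commutes with $M$. We also have $TM=M'\Tb$ and $\Tb M'=MT$. It follows that $E_1=M+M'$ and $E_2=MM'$ commute with $T$ and $M$, and that $M^2=E_1M-E_2$. Multiplying the numerator and denominator of $S(x)$ by $1-xM'$ gives
\[
S(x)=\frac{1-x^2}{1-E_1x+E_2x^2}\,\bigl(M+f(x)\bigr),\qquad f(x)=\frac{E_1x^2-(1+E_2)x}{1-x^2}.
\]
Likewise, $R(t)$ is a scalar multiple of $T-(1-v)t/(1-t)$. Cancel the central factors in~\eqref{E:S} and expand. The two sides are reversals of each other, so palindromic words cancel, and so do $TMTM$ and $MTMT$. Use $[T^2,M]=-(1-v)[T,M]$ and $[T,M^2]=E_1[T,M]$, and write $f_i=f(x_i)$. The difference of the two sides is then $-(1-v)[T,M]$ times
\[
f_1+\frac{x_1x_2}{1-x_1x_2}\,(E_1+f_1+f_2)+\frac{x_1}{x_2-x_1}\,(f_1-f_2).
\]
After multiplication by $(1-x_1x_2)(x_2-x_1)$, this becomes
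\[
x_2(1-x_1^2)f_1-x_1(1-x_2^2)f_2+E_1x_1x_2(x_2-x_1),
\]
which is zero.\qed

\section{Cases of the Constant Reflection Equation}\label{A:cases}

We prove Theorem~\ref{T:list}. Write $h=1-v$, $g_{jk}=g(j-k)$, and $S^c_{ak}=\sum_{d\ge c}M_{ad}M_{dk}$. The coefficient of $u_a\otimes u_b$ in $MTM(u_j\otimes u_k)$ is $g_{ja}M_{ak}M_{bj}-h\delta_{aj}S^j_{bk}$. Equation~\eqref{E:CRE} says that $MTM$ commutes with $T$. It is therefore the system of equations
\begin{multline*}
(g_{jb}g_{ba}-g_{jk}g_{ka})M_{aj}M_{bk}-h\,\delta_{bj}\,g_{ja}S^j_{ak}+h\,\delta_{ak}\,g_{jk}S^k_{bj}\\
=h\bigl([a\le b]-[j\le k]\bigr)\bigl(g_{ja}M_{ak}M_{bj}-h\,\delta_{aj}S^j_{bk}\bigr),
\end{multline*}
which we label $(a,b;j,k)$. The proviso on $g$ is used only for necessity.

\medskip\noindent\textbf{Case 1:} $\{a,b\}\cap\{j,k\}=\varnothing$. If $a=b$ and $j=k$, the equation is trivial. If exactly one of these equalities holds, we obtain, up to nonzero factors and relabeling,
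\[
(g_{ja}+g_{jk}g_{ka})M_{aj}M_{ak}=0\quad(j>k),\qquad (g_{ja}+g_{jb}g_{ba})M_{aj}M_{bj}=0\quad(a>b).
\]
These hold if at most one arrow enters each color and at most one arrow leaves it. By the proviso, the converse is true too. Assume this property from now on. If the four indices are distinct, then at most one of $M_{aj}M_{bk}$ and $M_{ak}M_{bj}$ is nonzero, and the equations are exactly \textbf{(ii)}.

\medskip\noindent\textbf{Case 2:} the two multisets of indices are $\{a,c\}$ and $\{k,c\}$, with $a\ne k$. For $c\ne a,k$, the equation $(a,c;c,k)$ is
\[
-(vg_{ca}+g_{ck}g_{ka})M_{ac}M_{ck}-hg_{ca}S^c_{ak}=h\bigl([a\le c]-[c\le k]\bigr)g_{ca}M_{ak}m_c .
\]
If $k\to c\to a$ were arrows, then $M_{ak}=0$ and $S^c_{ak}=M_{ac}M_{ck}$. The equation would give $g_{ca}+g_{ck}g_{ka}=0$, against the proviso. Together with Case 1, this shows that \textbf{(i)} is necessary.

Assume \textbf{(i)}. Then $S^c_{ak}=M_{ak}\Sigma_c$, where $\Sigma_c=[a\ge c]m_a+[k\ge c]m_k$. Every equation of this case holds if $M_{ak}=0$. If $M_{ak}\ne0$, they reduce to the following, where $c\ne a,k$.
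\[
\begin{array}{ll}
\toprule
(a,c;c,k) & \Sigma_c=([c\le k]-[a\le c])\,m_c\\
(c,a;k,c) & \Sigma_c=([c\le a]-[k\le c])\,m_c\\
(c,a;c,k) & ([c\le a]-[c\le k])\,\Sigma_c=0\\
(a,c;k,c) & 0=0\\
(a,a;a,k),\ (a,a;k,a)\qquad & \Sigma_a=[a<k]\,m_a\\
(a,k;k,k),\ (k,a;k,k) & \Sigma_k=[k<a]\,m_k\\
\bottomrule
\end{array}
\]
Let $\{a,k\}=\{p<p'\}$. The last two lines say that $m_{p'}=0$. Given this, the other lines say that $m_c=m_p$ for $c<p$ and $m_c=0$ for $c>p'$, and they impose nothing for $p<c<p'$. This is \textbf{(iii)}.

\medskip\noindent\textbf{Case 3:} the multisets $\{a,b\}$ and $\{j,k\}$ are equal. The equations $(j,k;j,k)$ are trivial. For $j<k$, both $(k,j;j,k)$ and $(j,k;k,j)$ reduce to
\[
S^j_{kk}-S^k_{jj}=m_jm_k .
\]
By \textbf{(i)}, we have $S^j_{kk}=m_k^2+[k^*\ge j]\,\pi_k$ and $S^k_{jj}=[j^*\ge k]\,\pi_j$. So this equation is \textbf{(iv)}.\qed

\end{document}
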